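\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\leb}[1]{\mathbb{L}^{#1}}
\newcommand{\lrarw}{\longrightarrow}
\newcommand{\rdsc}[1]{\mathsf{r}_{#1}}
\newcommand{\psh}{\mathsf{psh}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\re}{\mathsf{Re}}
\newcommand{\im}{\mathsf{Im}}
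\newcommand{\wt}{\widetilde}

\begin{document}

\title[An elementary proof of an extension theorem]{An elementary proof of the
Bharali--Masanta \\ extension theorem for proper holomorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bharali and Masanta have shown that a proper holomorphic map between certain domains of
unequal dimension extends continuously to the boundary if its derivative is sufficiently
integrable. Their proof combines the Kobayashi metric with H{\"o}lder estimates for the
complex Monge--Amp{\`e}re equation. We give a one-page proof that uses only the mean-value
property and integration along three line segments. It needs no pseudoconvexity and no
condition on the target, and it gives an explicit H{\"o}lder exponent. We also deduce their
theorem on the failure of H{\"o}lder regularity for the complex Monge--Amp{\`e}re equation
directly from the maximum principle.
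\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}
The purpose of this paper is to give short, self-contained proofs of the two theorems that
Bharali--Masanta single out in \cite{BM25}:
\begin{itemize}[leftmargin=25pt]
  \item[(1)] Their principal extension theorem, for proper holomorphic maps into a domain of
  higher dimension. This is our main concern.
  \item[(2)] Their criterion for the Dirichlet problem for the complex Monge--Amp{\`e}re
  equation to have non-H{\"o}lder solutions with smooth boundary data.
\end{itemize}
In \cite{BM25}, both are derived from a lower bound for the Kobayashi metric. We shall need
neither this metric nor any theory of the Monge--Amp{\`e}re operator, and in each case we
obtain a stronger statement. Our notation is collected in Section~\ref{SS:notation}.

\subsection{The extension of proper holomorphic maps}\label{SS:extension}
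Forstneri{\v c} \cite{For86} constructed proper holomorphic maps between balls of unequal
dimension that have no continuous extension to the closed ball. An extension theorem in
positive codimension must therefore assume something about the map itself. The following
result assumes integrability of the derivative.

\begin{result}[Bharali--Masanta, {\cite[Theorem~1.6]{BM25}}]\label{R:BM-ext}
Let $m<n$. Let $D\varsubsetneq\C^m$ and $\Omega\varsubsetneq\C^n$ be strongly hyperconvex
Lipschitz domains whose boundaries are Lipschitz manifolds, with $\Omega$ regular. Let
$F:D\lrarw\Omega$ be a proper holomorphic map such that, for some $p>m$,
\begin{equation}\label{E:products}
  \frac{\bdy F_\mu}{\bdy z_j}\,\overline{\frac{\bdy F_\nu}{\bdy z_k}}\in\leb{p}(D),
  \qquad 1\leq j,k\leq m, \quad 1\leq\mu,\nu\leq n.
\end{equation}
Then $F$ has a continuous extension
$\wt F:(\overline D,\bdy D)\lrarw(\overline\Omega,\bdy\Omega)$.
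\end{result}

A strongly hyperconvex Lipschitz domain is a bounded domain with a Lipschitz, uniformly
strictly plurisubharmonic defining function; ``regular'' means that the complex Hessian of this
function is also bounded \cite[Definition~2.5]{BM25}. Of all this, we use only that $D$ is
bounded. Lipschitz boundaries are recalled in Definition~\ref{D:lipschitz}.
\smallskip

Most of the proof in \cite{BM25} goes into an estimate of the form
\begin{equation}\label{E:growth}
  \|F'(z)\|\leq M\,\delta_D(z)^{\alpha-1}\quad\forall z\in D,
\end{equation}
for some $M>0$ and $\alpha\in(0,1)$. The route taken there starts from an idea of
Diederich--Forn{\ae}ss \cite{DF79}. It uses Charabati's H{\"o}lder estimates for the
Monge--Amp{\`e}re equation \cite{Cha15} on both $\Omega$ and $D$, Richberg's regularisation,
Sibony's bound for the Kobayashi metric \cite{Sib81}, Mercer's Hopf lemma \cite{Mer93}, and a
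computation of the Monge--Amp{\`e}re measure of a pulled-back, non-smooth defining function.
We know of no other proof of Result~\ref{R:BM-ext} in the literature.
\smallskip

Our observation is that the cases $j=k$, $\mu=\nu$ of \eqref{E:products} say that each
$\bdy F_\mu/\bdy z_j$ lies in $\leb{2p}(D)$. These functions are holomorphic, so the mean-value
property gives \eqref{E:growth} at once, and none of the above tools is needed. This leads to
the following theorem, which contains Result~\ref{R:BM-ext}.

\begin{theorem}\label{T:main}
Let $m,n\geq1$, and let $D\varsubsetneq\C^m$ be a bounded domain whose boundary is a Lipschitz
manifold. Let $F:D\lrarw\C^n$ be a holomorphic map whose first-order partial derivatives belong
to $\leb{2p}(D)$, where $m<p<\infty$. Then:
\begin{itemize}[leftmargin=25pt]
  \item[$(a)$] $F$ extends to a map $\wt F:\overline D\lrarw\C^n$ that is H{\"o}lder continuous
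  with exponent $\alpha=1-m/p$.
  \item[$(b)$] If $F$ maps $D$ properly into a domain $\Omega\subseteq\C^n$, then
  $\wt F(\overline D)\subseteq\overline\Omega$ and $\wt F(\bdy D)\subseteq\bdy\Omega$.
\end{itemize}
\end{theorem}

As $D$ is bounded, nothing is lost by taking $p$ finite.

\begin{remark}\label{rem:credit}
The tools that we use are classical; our contribution is to notice that they suffice. The
passage from \eqref{E:growth} to H{\"o}lder continuity is due to Hardy--Littlewood \cite{HL32}
for the disc, and is known for much rougher domains than ours; see Gehring--Martio \cite{GM85}.
The last step of the proof in \cite{BM25} is also of this type, and integrates in the same
transversal direction as we do. We also point out that the map in Result~\ref{R:BM-ext} lies in
the Sobolev space $W^{1,2p}(D)$, with $2p>\dim_{\R}D$. Its H{\"o}lder continuity is therefore an
instance of Morrey's embedding theorem for Lipschitz domains \cite[Theorem~5.4]{Ada75}. We do
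\textbf{not} invoke that theorem. Its proof has to average over families of paths, because a
Sobolev function has no pointwise gradient bound. For a holomorphic map, a single path is
enough.
\end{remark}

The special case of Result~\ref{R:BM-ext} for strongly pseudoconvex domains is stated
separately as \cite[Theorem~1.5]{BM25}, again with $p>m$. A small change to the first step of our
proof improves this range whenever $m\geq2$, to include exponents that Morrey's theorem does
not reach.

\begin{theorem}\label{T:smooth}
If $\bdy D$ is $\smoo^2$-smooth, then Theorem~\ref{T:main} holds for $(m+1)/2<p<\infty$, with
$\alpha=1-(m+1)/(2p)$.
\end{theorem}

The change is to average over the non-isotropic regions that are standard in several complex
variables; see \cite{Ste72}, and see \cite{Bea86} for related estimates for derivatives of
holomorphic functions. The examples in Section~\ref{S:examples} concern the endpoint values
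of $p$. They play no part in the proofs.

\subsection{Non-H{\"o}lder solutions of the complex Monge--Amp{\`e}re equation}
Let $\Omega\varsubsetneq\C^n$ be a bounded domain and let $\beta_n$ be the Euclidean volume
form. Given $\varphi\in\smoo(\bdy\Omega;\R)$ and a non-negative $f\in\smoo(\overline\Omega;\R)$,
consider the Dirichlet problem
\begin{equation}\label{E:MA}
  u\in\smoo(\overline\Omega)\cap\psh(\Omega),\qquad (dd^cu)^n=f\beta_n,\qquad
  u|_{\bdy\Omega}=\varphi.
\end{equation}
For $z\in\Omega$ and a unit vector $v\in\C^n$, write
$\rdsc{\Omega}(z;v):=\sup\{r>0: z+(r\D)v\subset\Omega\}$.

\begin{result}[Bharali--Masanta, {\cite[Theorem~1.1]{BM25}}]\label{R:BM-MA}
Let $\Omega\varsubsetneq\C^n$, $n\geq2$, be $B$-regular. Assume that there are points
$z_\nu\in\Omega$, converging to a point of $\bdy\Omega$, and unit vectors $v_\nu$ with
\begin{equation}\label{E:flat}
  \lim_{\nu\to\infty}\frac{\rdsc{\Omega}(z_\nu;v_\nu)}{\delta_\Omega(z_\nu)^{s}}=\infty
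  \quad\forall s\in(0,1].
\end{equation}
Then there are data $\varphi$, $\smoo^\infty$-smooth on a neighbourhood of $\bdy\Omega$, such
that the solution of \eqref{E:MA} is not H{\"o}lder continuous on $\overline\Omega$ for any
non-negative $f\in\smoo(\overline\Omega;\R)$.
\end{result}

A $B$-regular domain is bounded by definition. Beyond that, the role of $B$-regularity in this
statement is to provide a solution of \eqref{E:MA}. The next theorem applies to \emph{every}
plurisubharmonic function with the given boundary values, so it does not involve the equation.

\begin{theorem}\label{T:MA}
Let $\Omega\varsubsetneq\C^n$ be a bounded domain. Let $\Psi:\overline\Omega\lrarw\R$ be a
Lipschitz function such that $\Psi-\eps\|\cdot\|^2\in\psh(\Omega)$ for some $\eps>0$. If
$u\in\smoo(\overline\Omega)\cap\psh(\Omega)$ and $u=-\Psi$ on $\bdy\Omega$, then
\begin{equation}\label{E:disc}
  \eps\,\rdsc{\Omega}(z;v)^2\leq-u(z)-\Psi(z)
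\end{equation}
for every $z\in\Omega$ and every unit vector $v$. If, moreover, \eqref{E:flat} holds, then $u$
is not H{\"o}lder continuous on $\overline\Omega$ with any exponent in $(0,1]$.
\end{theorem}

Result~\ref{R:BM-MA} follows on taking $\Psi=\|\cdot\|^2$ and $\varphi=-\Psi|_{\bdy\Omega}$. All
the other boundary data produced in \cite{BM25} are covered as well.
\smallskip

For smoothly bounded domains, Coman \cite{Com97} had earlier bounded the type of a boundary
point in terms of the H{\"o}lder exponent of a Perron--Bremermann function. Closest to our
argument is the proof of a similar bound in Bharali--Masanta's sequel \cite{BM26}. There, the
function $2(u+\Psi)-\|\cdot-\xi\|^2$, with $\xi\in\bdy\Omega$, is fed into a result of
Forn{\ae}ss--Sibony \cite{FS89}. We use the same kind of function, centred at an interior point,
and then need only the maximum principle.

\section{Two examples}\label{S:examples}
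We first fix our notation, and then examine the restrictions on $p$ in
Section~\ref{SS:extension}.

\subsection{Basic notation}\label{SS:notation}
\begin{itemize}[leftmargin=25pt]
  \item[(1)] $\|\cdot\|$ is the Euclidean norm of a vector, or the operator norm of a matrix.
  The complex Jacobian matrix of $F$ is written $F'$.
  \item[(2)] $\B^m(a,r)$ is the open ball in $\C^m$ with centre $a$ and radius $r$. We set
  $\B^m:=\B^m(0,1)$ and $\D:=\B^1$.
  \item[(3)] $\delta_D(z)$ is the Euclidean distance from $z$ to $\bdy D$.
  \item[(4)] $\vol$ is Lebesgue measure, and $\leb{q}(D)$ is taken with respect to it.
  \item[(5)] $\psh(\Omega)$ is the class of plurisubharmonic functions on $\Omega$.
\end{itemize}

\subsection{Examples}
Both examples rest on the familiar iterated logarithm. Using principal branches, put
\[
  \ell(\zeta):=\log\frac{2e}{1-\zeta},\qquad h(\zeta):=\log\ell(\zeta),\qquad\zeta\in\D.
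\]
Here $\re\,\ell>1$ and $|\im\,\ell|<\pi/2$. Hence $h$ is holomorphic,
$h'(\zeta)=1/\big((1-\zeta)\ell(\zeta)\big)$, and $|\im\,h|<\pi/2$. As $\zeta\to1$, we have
$\re\,h\to+\infty$ and $\im\,h\to0$.

\begin{example}\label{Eg:ball}
An unbounded holomorphic function on $\B^m$ whose partial derivatives lie in $\leb{2p}(\B^m)$
for $p=(m+1)/2$. Thus, the range of $p$ in Theorem~\ref{T:smooth} cannot be enlarged.
\end{example}

\noindent Take $z\longmapsto h(z_1)$. We integrate out $z_2,\dots,z_m$, use
$1-|\zeta|^2\leq2|1-\zeta|$, and pass to polar coordinates about $\zeta=1$:
\[
  \int_{\B^m}|h'(z_1)|^{m+1}d\vol
  =C\!\int_{\D}|h'(\zeta)|^{m+1}(1-|\zeta|^2)^{m-1}d\vol
  \leq C'\!\int_0^2\frac{ds}{s\,(\log(2e/s))^{m+1}}.
\]
The last integral is finite. \hfill$\blacktriangleleft$

\begin{example}\label{Eg:proper}
A proper holomorphic map $F:\D\lrarw\B^2$, with $\|F'\|\in\leb{2}(\D)$, that has no continuous
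extension to $\overline\D$. Thus, Result~\ref{R:BM-ext} fails for $p=m=1$.
\end{example}

\noindent We use the standard device of completing a bounded function to a proper map by means
of an outer function. Let $F_1:=e^{ih-2}$. Then $|F_1|\leq e^{\pi/2-2}<1$, and $|F_1|$ extends
continuously to $\overline\D$, but $F_1$ has no limit as $\zeta\to1$ along $(0,1)$. By
Example~\ref{Eg:ball} with $m=1$, $F_1'\in\leb{2}(\D)$. So $\frac12\log(1-|F_1|^2)$ is continuous
on $\overline\D$ and has finite Dirichlet integral. By Dirichlet's principle, the harmonic
function $\sigma$ with the same boundary values has finite Dirichlet integral too. Let
$\sigma^*$ be a harmonic conjugate of $\sigma$, and put $F_2:=e^{\sigma+i\sigma^*}$. Then
$|F_2'|=e^{\sigma}\|\nabla\sigma\|\in\leb{2}(\D)$. For $F:=(F_1,F_2)$, the function $\|F\|^2$
tends to $1$ at $\bdy\D$, and its Laplacian $4\|F'\|^2$ is positive. Hence $F$ maps $\D$ properly
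into $\B^2$. \hfill$\blacktriangleleft$

\section{Geometric preliminaries}\label{S:geom}
This section records the one property of Lipschitz boundaries that we need. The definition
below is \cite[Definition~4.1]{BM25}, with the coordinate neighbourhood shrunk to a ball. We
write points of $\C^m$ as $z=(x,y)\in\R^{2m-1}\times\R$, where $y=\im\,z_m$.

\begin{definition}\label{D:lipschitz}
Let $D\varsubsetneq\C^m$ be a domain. We say that $\bdy D$ is a \emph{Lipschitz manifold} if
each $\xi\in\bdy D$ can be moved to $0$, by a translation followed by a unitary map, so that
\[
  D\cap\B^m(0,3r)=\{(x,y)\in\B^m(0,3r): y>\psi(x)\}
\]
for some $r>0$ and some Lipschitz function $\psi$ on $\{x:\|x\|<3r\}$.
\end{definition}

\begin{lemma}\label{L:push}
Suppose $\bdy D$ is a Lipschitz manifold, and let $\xi\in\bdy D$. There exist $r>0$,
$c\in(0,1]$ and a unit vector $v$ such that
\[
  \B^m(z+tv,ct)\subset D\quad\forall z\in D\cap\B^m(\xi,r)\;\text{ and }\;\forall t\in(0,r].
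\]
\end{lemma}
\begin{proof}
Take the coordinates and the number $r$ of Definition~\ref{D:lipschitz}. Let $v$ be the unit
vector in the positive $y$-direction, and let $1/c\geq1$ be a Lipschitz constant for
$H(x,y):=y-\psi(x)$. If $z,t$ are as stated and $\|w-(z+tv)\|<ct$, then $\|w\|<3r$ and
$H(w)>H(z+tv)-t=H(z)>0$. Thus $w\in D$.
\end{proof}

\section{The proofs of Theorem~\ref{T:main} and Theorem~\ref{T:smooth}}\label{S:main}
We begin with our main result.

\begin{proof}[The proof of Theorem~\ref{T:main}]
Recall that $\alpha=1-m/p\in(0,1)$. There are three steps.
\medskip

\noindent\textbf{Step~1.} \emph{The estimate \eqref{E:growth}.}
\smallskip

\noindent Let $g$ be an entry of $F'$, let $a\in D$, and let $P:=\B^m(a,\delta_D(a))\subseteq D$.
As $g$ is holomorphic, $g(a)$ is the mean of $g$ over $P$. By H{\"o}lder's inequality,
\begin{equation}\label{E:mean}
  |g(a)|\leq\frac1{\vol(P)}\int_P|g|\,d\vol\leq\vol(P)^{-1/(2p)}\,\|g\|_{\leb{2p}(D)}.
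\end{equation}
Since $\vol(P)=\vol(\B^m)\,\delta_D(a)^{2m}$, we get
$\|F'(a)\|\leq M\delta_D(a)^{-m/p}=M\delta_D(a)^{\alpha-1}$, with $M$ independent of $a$.
\medskip

\noindent\textbf{Step~2.} \emph{Integration along three segments.}
\smallskip

\noindent Fix $\xi\in\bdy D$, and let $r,c,v$ be as in Lemma~\ref{L:push}. Let $z,w$ be distinct
points of $D\cap\B^m(\xi,cr/4)$. Put $d:=\|z-w\|$ and $t:=2d/c$, so that $t<r$. Join $z$ to $w$
by the polygonal path with vertices
\[
  z,\quad z+tv,\quad w+tv,\quad w.
\]
By Lemma~\ref{L:push}, for $0<s\leq t$ the points $z+sv$ and $w+sv$ lie in $D$, at distance at
least $cs$ from $\bdy D$. The middle segment has length $d$ and starts at the centre of the ball
$\B^m(z+tv,2d)\subset D$, so it lies in $D$, at distance at least $d$ from $\bdy D$. Integrating
\eqref{E:growth} along the path gives
\begin{equation}\label{E:holder}
  \|F(z)-F(w)\|\leq2M\int_0^{t}(cs)^{\alpha-1}\,ds+Md^{\alpha}
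  =M\Big(\frac{2^{1+\alpha}}{c\alpha}+1\Big)\|z-w\|^{\alpha}.
\end{equation}
\smallskip

\noindent\textbf{Step~3.} \emph{The extension.}
\smallskip

\noindent By \eqref{E:holder} and Cauchy's criterion, $F$ has a limit $\wt F(\xi)$ at each
$\xi\in\bdy D$. Put $\wt F:=F$ on $D$. Passing to limits, $\wt F$ satisfies \eqref{E:holder} on
$\overline D\cap\B^m(\xi,cr/4)$. It is also smooth in $D$. So $\wt F$ is locally
$\alpha$-H{\"o}lder on the compact set $\overline D$, and hence $\alpha$-H{\"o}lder on
$\overline D$. This proves $(a)$.

In the situation of $(b)$, continuity gives $\wt F(\overline D)\subseteq\overline\Omega$. If
$D\ni z_\nu\to\xi\in\bdy D$, then, by properness, $F(z_\nu)$ eventually leaves each compact
subset of $\Omega$. Its limit $\wt F(\xi)$ therefore lies in $\bdy\Omega$.
\end{proof}

This completes the proof of Result~\ref{R:BM-ext}. We turn to the refinement for smooth
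boundaries.

\begin{proof}[The proof of Theorem~\ref{T:smooth}]
Steps~2 and~3 apply whenever \eqref{E:growth} holds with $\alpha\in(0,1)$. So it suffices to
prove \eqref{E:growth} with $\alpha=1-(m+1)/(2p)$. For $m=1$, this is Step~1. Let $m\geq2$.

As $\bdy D$ is compact and $\smoo^2$-smooth, there is an $R>0$ such that, at each boundary
point, $D$ contains an internally tangent ball of radius $R$. Let $a\in D$ with
$\delta:=\delta_D(a)<R$, and take this ball at a boundary point nearest to $a$. After a
translation and a unitary map, the ball is $\B^m(0,R)$ and $a=(R-\delta,0,\dots,0)$. The set
\[
  P:=\{(z_1,z')\in\C\times\C^{m-1}:|z_1-a_1|<\delta/2,\ \|z'\|^2<R\delta/2\}
\]
lies in this ball, because $(R-\delta/2)^2+R\delta/2<R^2$. It is the product of a disc and a
ball, with centre $a$, so the mean-value property and \eqref{E:mean} hold for $P$. Its volume
is $C\delta^{m+1}$, where $C$ depends only on $m$ and $R$. This gives \eqref{E:growth} wherever
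$\delta_D<R$. The rest of $D$ is compact, so \eqref{E:growth} holds on $D$ after increasing $M$.
\end{proof}

\section{The proof of Theorem~\ref{T:MA}}
The function $\rho:=u+\Psi$ is plurisubharmonic on $\Omega$, continuous on $\overline\Omega$,
and zero on $\bdy\Omega$. By the maximum principle, $\rho\leq0$. Fix $z\in\Omega$, a unit vector
$v$, and $0<r<\rdsc{\Omega}(z;v)$. The function $\rho-\eps\|\cdot-z\|^2$ is plurisubharmonic,
since it differs from $u+(\Psi-\eps\|\cdot\|^2)$ by a real-affine function. The maximum
principle on the disc $z+(r\overline\D)v\subset\Omega$ gives
\[
  \rho(z)\leq\max_{|\zeta|=r}\rho(z+\zeta v)-\eps r^2\leq-\eps r^2.
\]
Letting $r\nearrow\rdsc{\Omega}(z;v)$, we obtain \eqref{E:disc}.

Suppose that $u$ is H{\"o}lder continuous on $\overline\Omega$ with exponent $\alpha\in(0,1]$.
Then so is $\rho$. Comparing $z$ with a nearest boundary point, we get
$-\rho(z)\leq C\delta_\Omega(z)^\alpha$, with $C$ independent of $z$. By \eqref{E:disc},
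\[
  \rdsc{\Omega}(z;v)\leq(C/\eps)^{1/2}\,\delta_\Omega(z)^{\alpha/2}
\]
for all $z$ and $v$. Thus \eqref{E:flat} fails for $s=\alpha/2$. \hfill$\qed$

\begin{thebibliography}{99}

\bibitem{Ada75}
R.A. Adams, \emph{Sobolev Spaces}, Pure and Applied Mathematics, vol.~65, Academic Press,
New York, 1975.

\bibitem{Bea86}
F. Beatrous, \emph{Estimates for derivatives of holomorphic functions in pseudoconvex domains},
Math. Z. \textbf{191} (1986), 91--116.

\bibitem{BM25}
G. Bharali and R. Masanta, \emph{On some connections between Kobayashi geometry and
pluripotential theory}, arXiv:2505.16949 (version of May 2025).

\bibitem{BM26}
G. Bharali and R. Masanta, \emph{Rarity of $\mathcal{C}^{1,1}$ solutions to the complex
Monge--Amp{\`e}re equation on weakly pseudoconvex domains}, arXiv:2604.06437 (2026).

\bibitem{Cha15}
M. Charabati, \emph{H{\"o}lder regularity for solutions to complex Monge--Amp{\`e}re equations},
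Ann. Polon. Math. \textbf{113} (2015), 109--127.

\bibitem{Com97}
D. Coman, \emph{Domains of finite type and H{\"o}lder continuity of the Perron--Bremermann
function}, Proc. Amer. Math. Soc. \textbf{125} (1997), 3569--3574.

\bibitem{DF79}
K. Diederich and J.E. Forn{\ae}ss, \emph{Proper holomorphic maps onto pseudoconvex domains with
real-analytic boundary}, Ann. of Math. (2) \textbf{110} (1979), 575--592.

\bibitem{FS89}
J.E. Forn{\ae}ss and N. Sibony, \emph{Construction of P.S.H. functions on weakly pseudoconvex
domains}, Duke Math. J. \textbf{58} (1989), 633--655.

\bibitem{For86}
F. Forstneri{\v c}, \emph{Embedding strictly pseudoconvex domains into balls}, Trans. Amer.
Math. Soc. \textbf{295} (1986), 347--368.

\bibitem{GM85}
F.W. Gehring and O. Martio, \emph{Lipschitz classes and quasiconformal mappings}, Ann. Acad.
Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 203--219.

\bibitem{HL32}
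G.H. Hardy and J.E. Littlewood, \emph{Some properties of fractional integrals. II}, Math. Z.
\textbf{34} (1932), 403--439.

\bibitem{Mer93}
P.R. Mercer, \emph{A general Hopf lemma and proper holomorphic mappings between convex domains
in $\mathbb{C}^n$}, Proc. Amer. Math. Soc. \textbf{119} (1993), 573--578.

\bibitem{Sib81}
N. Sibony, \emph{A class of hyperbolic manifolds}, in: Recent Developments in Several Complex
Variables, Ann. of Math. Stud., vol.~100, Princeton Univ. Press, Princeton, 1981, 357--372.

\bibitem{Ste72}
E.M. Stein, \emph{Boundary Behavior of Holomorphic Functions of Several Complex Variables},
Mathematical Notes, no.~11, Princeton Univ. Press, Princeton, 1972.

\end{thebibliography}

\end{document}
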